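\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Hypo}[equation]{Hypothesis}
\newtheorem{Cons}[equation]{Consequences}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\def\s{\mathfrak s}
\def\cV{\mathcal V}
\def\cF{\mathcal F}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Unipotent groups acting on flags:\\ abelian components and point counts}
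\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dipper and Guo decomposed the permutation module $M(\lambda)$ of $GL_n(q)$ on $\lambda$-flags into irreducible modules for the unitriangular group when $\lambda$ has two parts. We extend their theorem to all abelian Schubert cells of the finite Chevalley and Steinberg groups, outside the special characteristics. Apart from type $G_2$, these are exactly the multiplicity free cells. We then show that for $GL_n(q)$ there is no extension to all $\lambda$. For three parts, and for every partition with enough nodes below its second row, the multiplicities in $M(\lambda)$ encode the number of $\F_q$-points of any prescribed affine scheme over $\Z$.
\end{abstract}

\section{Introduction}

For a composition $\lambda$ of $n$ let $M(\lambda)$ be the complex permutation module of $GL_n(q)$ on flags of type $\lambda$. The unipotent Specht modules $S(\lambda)$ of James \cite{James} lie inside these modules, and the search for their standard bases led Guo \cite{Guo} and Dipper and Guo \cite{DG} to restrict $M(\lambda)$ to the unitriangular group $U=U_n(q)$. The restriction is a direct sum of components $M_\s$, one for each row standard $\lambda$-tableau $\s$, that is, one for each Schubert cell.

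The main theorem of \cite{DG} and its consequences settle the case of two parts. Each $M_\s$ is then multiplicity free. Its constituents are induced from linear characters of pattern subgroups and are labelled, independently of $\s$, by certain supercharacters of Andr\'e and Yan. The number of constituents of a given degree is a polynomial in $q-1$ with non-negative coefficients, and the multiplicities in $M(\lambda)$ do not depend on $q$.

Since then Andrews \cite{Andrews} has given bases of all $S(\lambda)$, by a method which does not decompose the restriction to $U$. Watanabe \cite{Watanabe} has studied association schemes on the Schubert cells of a Grassmannian, and restrictions to unipotent subgroups are also considered by Liu and Prasad \cite{LP}. Here we ask how far the theorem of \cite{DG} itself extends, to other groups and to other flags.

Let $G$ be a finite Chevalley or Steinberg group, with maximal unipotent subgroup $U$ and Weyl group $W$. For $w\in W$ let $M_w$ be the permutation module of $U$ on the cell of $w$, and $J_w$ the inversion set of $w$. Call $w$ abelian if no two roots of $J_w$ add up to a root. Our first main result, Theorem \ref{mainA}, decomposes $M_w$ completely for every abelian $w$:
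\[
M_w=\sum_a\chi_a .
\]
Here $a$ runs through the sets $S\subseteq J_w$ of pairwise orthogonal roots, each root being labelled by a nontrivial character of its root subgroup. The $\chi_a$ are distinct irreducible monomial characters of explicit degree, and they do not depend on $w$. We exclude only the untwisted types $B,C,F_4$ in characteristic $2$ and $G_2$ in characteristic $3$. The result covers $\Ind_P^G1$ for every parabolic subgroup $P$ with abelian unipotent radical. It contains the theorem of \cite{DG}, and the proof uses neither \cite{DG} nor \cite{Guo}. Theorem \ref{mainB} shows that, outside type $G_2$, no other cell of these groups is multiplicity free.

One would most like a decomposition of every $M(\lambda)$ which is uniform in $q$, with multiplicities that are at least polynomials in $q$. Our second main result, Theorem \ref{mainC}, shows that none exists. For every affine scheme $X$ of finite type over $\Z$ there is a $\lambda$ with three parts such that, for every $q$, an explicit irreducible character of $U_n(q)$ occurs in $M(\lambda)$ with multiplicity
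\[
A(q)+B(q)\,|X(\F_q)|,\qquad A,B\in\Z[t],\quad B\neq0 .
\]
Moreover, there is an absolute constant $c$ such that, for \emph{every} partition $\lambda$ with at least $c$ nodes below its second row, no finite list of polynomials in $q$ gives all the multiplicities in $M(\lambda)$.

Several ideas come from earlier work. Abelian elements of $W$ were studied by Fan and Stembridge \cite{FS}, see also \cite{Gandini}. Panyushev \cite{Pan} parametrized the Borel orbits on an abelian ideal and on its dual, in characteristic zero, by strongly orthogonal sets. Section 3 adapts his elimination argument to double cosets, and our degree formula is the counterpart of his formula for orbit dimensions. The realization of algebras by configurations of subspaces goes back to Brenner \cite{Brenner}, and the encoding of polynomials by matrices of linear forms to Valiant \cite{Valiant}. The link between orbit numbers and kernels of matrices, and the wildness of orbit counting for general unipotent group schemes, are treated by Rossmann \cite{Ros1,Ros2}.

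Sections 2 to 5 deal with general $G$. In section 6 we specialize to $\lambda$-flags. In section 7 we find the irreducible characters of an arbitrary algebra group inside a three part permutation module, and in section 8 we deduce the results on point counts.

\section{Pattern subgroups and components}

Modules are complex left modules and are identified with their characters. We write ${}^gx=gxg^{-1}$ and $[x,g]=x^{-1}g^{-1}xg$.

Let $q$ be a power of the prime $p$. Let $G$ be $GL_n(q)$, a Chevalley group over $\F_q$, or a twisted group of type ${}^2A_{2r-1}$, ${}^2D_{r+1}$, ${}^2E_6$ or ${}^3D_4$. (For ${}^2A_{2r}$ see \ref{limits}.) Let $\Phi$ be the root system of its $BN$-pair, $W$ the Weyl group, $X_\beta$ the root subgroups and $U=\prod_{\beta\in\Phi^+}X_\beta$. In the twisted cases $\Phi$ has type $C_r$, $B_r$, $F_4$ and $G_2$ respectively. The $X_\beta$ are abelian of order $q$, except that for short roots of twisted groups the order is $q^2$, or $q^3$ for ${}^3D_4$. If there is only one root length, all roots count as long.

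A set $R\subseteq\Phi^+$ is {\bf closed} if it contains every root which is a sum of two of its elements. Then $U_R=\prod_{\beta\in R}X_\beta$ is a group, called a {\bf pattern subgroup}, with unique factorization in any fixed order. We have $U_R\cap U_{R'}=U_{R\cap R'}$.

For roots $\beta\ne\pm\gamma$ we use the following facts without comment. If $(\beta,\gamma)<0$ then $\beta+\gamma\in\Phi$, and if $(\beta,\gamma)>0$ then $\beta-\gamma\in\Phi$. If $(\beta,\gamma)=0$, then both or neither of $\beta\pm\gamma$ are roots. The commutator $[X_\beta,X_\gamma]$ lies in the product of the $X_{i\beta+j\gamma}$ with $i,j\geqslant1$, and is trivial if $\beta+\gamma\notin\Phi$.

\begin{Hypo}\label{hyp}
$G$ is not an untwisted group of type $B_r$, $C_r$ ($r\geqslant2$) or $F_4$ with $p=2$, or of type $G_2$ with $p=3$.
\end{Hypo}

\begin{Lemma}\label{comm}
Let $\beta,\delta,\beta+\delta\in\Phi$, $2\beta+\delta\notin\Phi$ and $1\neq x\in X_\beta$. Suppose that \ref{hyp} holds or that $\beta$ is long. Then the $X_{\beta+\delta}$-factor of $[x,g]$ takes every value as $g$ runs through $X_\delta$.
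\end{Lemma}
\begin{proof}
We read off the parameter of this factor in $[x_\beta(t),x_\delta(u)]$ from the commutator formulas \cite[1.12.1, 2.4.5]{GLS}. If $\beta$ is long, then $\delta$ and $\beta+\delta$ have the same length and the parameter is $\pm tu$. If $\beta$ is short, so is $\delta$, because $2\beta+\delta\notin\Phi$. If $\beta+\delta$ is short too, then $\Phi$ is not $G_2$ and the parameter is $\pm tu$, up to field automorphisms applied to $t$ and $u$. If $\beta+\delta$ is long, the parameter is $\pm2tu$ in the untwisted groups ($\pm3tu$ in $G_2$). In the twisted groups it is, up to sign, the trace to $\F_q$ of a product of conjugates of $t$ and $u$. In each case it is a surjective function of $u$ for $t\ne0$.
\end{proof}

In particular, under \ref{hyp} the group $U_R$ is abelian if and only if no two roots of $R$ add up to a root. Indeed, if $\beta,\delta,\beta+\delta\in R$, we may add a multiple of $\beta$ to $\delta$ to achieve $2\beta+\delta\notin\Phi$.

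\begin{Defn}
For $w\in W$ put
\[
J_w=\{\beta\in\Phi^+\mid w^{-1}\beta<0\},\qquad H_w=U_{\Phi^+\setminus J_w}=U\cap{}^wU,\qquad M_w=\Ind_{H_w}^U1 .
\]
We call $M_w$ the {\bf $w$-component}. We call $w$ {\bf abelian} if no two roots of $J_w$ add up to a root. In that case $(\beta,\gamma)\geqslant0$ for all $\beta,\gamma\in J_w$.
\end{Defn}

Let $P$ be a standard parabolic subgroup and $W^P$ the set of shortest representatives of the cosets $wW_P$. The Bruhat decomposition gives
\begin{equation}\label{bruhat}
\Res_U\Ind_P^G1=\sum_{w\in W^P}M_w .
\end{equation}

Let $s$ be the reflection in a simple root $\alpha$, with representative $n_s\in\langle X_\alpha,X_{-\alpha}\rangle$. The subgroup $Q_s=U_{\Phi^+\setminus\{\alpha\}}$ is normalized by $X_{\alpha}$ and $X_{-\alpha}$, and $U=Q_s\rtimes X_\alpha$. For a character $\chi$ of $U$ define
\[
D_s\chi=\Ind_{Q_s}^U\bigl({}^{n_s}\Res_{Q_s}\chi\bigr).
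\]

\begin{Lemma}\label{Ds}
Let $v\in W$ with $\alpha\notin J_v$, and let $\psi$ be a linear character of $H_v$. Then $H_{sv}={}^{n_s}(H_v\cap Q_s)$ and
\[
\Res_{Q_s}\Ind_{H_v}^U\psi=\Ind_{H_v\cap Q_s}^{Q_s}\psi,\qquad D_s\Ind_{H_v}^U\psi=\Ind_{H_{sv}}^U{}^{n_s}\psi .
\]
In particular $M_{sv}=D_sM_v$.
\end{Lemma}
\begin{proof}
We have $J_{sv}=\{\alpha\}\cup sJ_v$, which gives $H_{sv}$. Since $X_\alpha\leqslant H_v$, we have $U=Q_sH_v$. Now apply Mackey's formula.
\end{proof}

We extend the term ``verge'' of \cite{DG} to our setting, keeping only the verges which are called completely hook disconnected there.

\begin{Defn}
A {\bf verge} is a family $a=(a_\gamma)_{\gamma\in\Phi^+}$, $a_\gamma\in\Irr(X_\gamma)$, such that the roots in $\supp a=\{\gamma\mid a_\gamma\neq1\}$ are pairwise orthogonal. We write $\cV(J)$ for the set of verges with support in $J$. A linear character of $U_R$ {\bf carries} $a$ if $\supp a\subseteq R$ and its restriction to $X_\gamma$ is $a_\gamma$ for every $\gamma\in R$.
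\end{Defn}

\begin{Lemma}\label{same}
Let $U_R,U_{R'}\leqslant K\leqslant U$. Let $\psi,\psi'$ be linear characters of $U_R,U_{R'}$ which carry the same verge. If $\Ind^K\psi$ and $\Ind^K\psi'$ are irreducible, they are equal.
\end{Lemma}
\begin{proof}
The characters $\psi$ and $\psi'$ agree on $U_R\cap U_{R'}=U_{R\cap R'}$. By Mackey's formula the induced characters have a common constituent.
\end{proof}

\section{Double cosets}

If $U_J$ is abelian and $x=\prod_{\beta\in J}x_\beta$ with $x_\beta\in X_\beta$, put $\supp x=\{\beta\mid x_\beta\ne1\}$. The number of $x\in U_J$ whose support consists of pairwise orthogonal roots is $|\cV(J)|$.

\begin{Prop}\label{cosets}
Suppose \ref{hyp}. Let $y,w\in W$ be abelian and $J=J_y\cap J_w$. Every double coset in $H_y\backslash U/H_w$ contains an element of $U_J$ whose support consists of pairwise orthogonal roots. In particular $\langle M_y,M_w\rangle\leqslant|\cV(J)|$.
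\end{Prop}
\begin{proof}
Let $U^h$ be the product of the root subgroups of height at least $h$, so that $U^h/U^{h+1}$ is central in $U/U^{h+1}$. We first claim:
\begin{equation}\label{approx}
\text{if $x\in U_J$ and $u\in U^h$, then $H_yxuH_w$ meets $x(U_J\cap U^h)$.}
\end{equation}
Each positive root subgroup lies in $H_y$, $U_J$ or $H_w$. So $u\equiv u_1x'u_2$ modulo $U^{h+1}$, with $u_1\in H_y$, $x'\in U_J$, $u_2\in H_w$, all three in $U^h$. Then $u_1^{-1}xuu_2^{-1}\in xx'U^{h+1}$, and (\ref{approx}) follows by downward induction on $h$.

Taking $x=1$ and $h=1$, we see that every double coset meets $U_J$. In a given double coset choose $x\in U_J$ such that $(n_1,n_2,\ldots)$ is lexicographically least, where $n_i$ is the number of roots of height $i$ in $\supp x$. Suppose that $\supp x$ contains distinct non-orthogonal roots $\beta,\gamma$, with $\hgt\beta\leqslant\hgt\gamma$. Choose them so that $h=\hgt\gamma$ is minimal.

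Since $(\beta,\gamma)>0$, the difference $\delta=\gamma-\beta$ is a root, and it is positive. As $\beta+\delta$ is a root, $\delta$ lies in neither $J_y$ nor $J_w$. Hence conjugation by $X_\delta$ preserves the double coset. Note also that $2\beta+\delta=\beta+\gamma\notin\Phi$.

Let $\beta'\in\supp x$ with $\beta'\ne\beta$ and $\hgt\beta'<h$. By the choice of $h$ we have $(\beta',\beta)=0$, so neither of $\beta'\pm\beta$ is a root. We show that $\beta'+\delta$ is not a root (compare \cite[section 1]{Pan}). Suppose that it is. Since $(\delta,\gamma)-(\delta,\beta)=(\delta,\delta)>0$, we have $(\delta,\beta)<0$ or $(\delta,\gamma)>0$. In the first case $(\beta'+\delta,\beta)<0$, so $\beta'+\gamma$ is a root. In the second case $(\beta'+\delta,\gamma)>0$, so $\beta'-\beta$ is a root. Both are impossible.

Thus $X_\delta$ centralizes all factors of $x$ of height less than $h$ other than $x_\beta$. The factors of height at least $h$ are central modulo $U^{h+1}$. Therefore
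\[
g^{-1}xg\equiv x\,[x_\beta,g]\pmod{U^{h+1}}\qquad(g\in X_\delta).
\]
By \ref{comm} we can choose $g$ with $[x_\beta,g]\equiv x_\gamma^{-1}$. By (\ref{approx}) the double coset then meets $xx_\gamma^{-1}(U_J\cap U^{h+1})$. This lowers $n_h$ and keeps $n_1,\ldots,n_{h-1}$, contrary to the choice of $x$.

The last assertion follows because $\langle M_y,M_w\rangle$ is the number of double cosets.
\end{proof}

\section{Abelian components}

For $S\subseteq J_w$ let
\[
\Sigma_w(S)=\{\beta\in J_w\mid \gamma-\beta\in\Phi^+\text{ for some }\gamma\in S\}.
\]
The proof of the next result constructs the constituents of $M_w$ from a reduced expression of $w$.

\begin{Prop}\label{construct}
Suppose \ref{hyp} and let $w$ be abelian. To each $a\in\cV(J_w)$, with support $S$, one can attach $v=v(a)\in W$ and a linear character $\psi_a$ of $H_v$ carrying $a$, such that:
\begin{enumerate}
\item[1)] every root in $J_v$ has positive inner product with some root in $S$;
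\item[2)] $|U:H_v|=\prod_{\beta\in\Sigma_w(S)}|X_\beta|$;
\item[3)] the characters $\Ind_{H_{v(a)}}^U\psi_a$ are irreducible and pairwise distinct, and their sum is $M_w$.
\end{enumerate}
\end{Prop}
\begin{proof}
We use induction on the length of $w$, the case $w=1$ being clear. Let $w=sw'$, where $w'$ is shorter and $s$ is the reflection in the simple root $\alpha$. Then $J_w=\{\alpha\}\sqcup sJ_{w'}$ and $w'$ is abelian. For $\gamma\in J_{w'}$ we have
\begin{equation}\label{sign}
(\alpha,\gamma)=-(\alpha,s\gamma)\leqslant0 .
\end{equation}
Write $M_{w'}=\sum_{a'\in\cV(J_{w'})}\chi_{a'}$ as in 3).

We claim that every $\Res_{Q_s}\chi_{a'}$ is irreducible. By \ref{Ds} the $n_s$-conjugate of their sum is $\Ind_{H_w}^{Q_s}1$. The inner product of this character with itself is the number of double cosets of $H_w$ contained in $Q_s$. By \ref{cosets} that number is at most $|\cV(J_w\setminus\{\alpha\})|=|\cV(J_{w'})|$, which is the number of summands. The claim follows.

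Fix $a'$, with support $S'$, and let $v'=v(a')$. By 1) and (\ref{sign}) we have $\alpha\notin J_{v'}$. So \ref{Ds} applies to $\chi_{a'}=\Ind_{H_{v'}}^U\psi_{a'}$.

\smallskip\noindent
{\bf Case 1:} $\alpha$ is not orthogonal to $S'$. We have
\[
D_s\chi_{a'}=\Ind_{H_{sv'}}^U{}^{n_s}\psi_{a'} .
\]
The character ${}^{n_s}\psi_{a'}$ carries the verge $a={}^{n_s}a'$, with support $S=sS'$. Put $v(a)=sv'$ and $\psi_a={}^{n_s}\psi_{a'}$. Since $J_{sv'}=\{\alpha\}\cup sJ_{v'}$, property 1) follows from (\ref{sign}). The index in 2) has been multiplied by $|X_\alpha|$.

\smallskip\noindent
{\bf Case 2:} $\alpha$ is orthogonal to $S'$. Then $S'=sS'\subseteq J_w$. For $\gamma\in S'$ neither of $\gamma\pm\alpha$ is a root, so $n_s$ centralizes $X_\gamma$. Hence $\psi_{a'}$ on $H_{v'}\cap Q_s$ and ${}^{n_s}\psi_{a'}$ on $H_{sv'}$ both carry $a'$. By the claim both induce irreducibly to $Q_s$. So \ref{same} shows that $n_s$ fixes $\Res_{Q_s}\chi_{a'}$. Therefore
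\[
D_s\chi_{a'}=\chi_{a'}\cdot\Ind_{Q_s}^U1=\sum_{\phi\in\Irr(X_\alpha)}\Ind_{H_{v'}}^U(\phi\psi_{a'}),
\]
where $\phi$ is viewed as a character of $U/Q_s$. The character $\phi\psi_{a'}$ carries the verge $a$ obtained from $a'$ by setting $a_\alpha=\phi$. Put $v(a)=v'$ and $\psi_a=\phi\psi_{a'}$. Property 1) persists and the index is unchanged.

\smallskip
Every $a\in\cV(J_w)$ arises exactly once in this way. Thus $M_w=D_sM_{w'}$ is the sum of the $|\cV(J_w)|$ characters $\Ind^U\psi_a$. Since $\langle M_w,M_w\rangle\leqslant|\cV(J_w)|$ by \ref{cosets}, we obtain 3).

No two roots of $J_w$ differ by $\alpha$, because $w$ is abelian and $\alpha\in J_w$. Moreover $s$ permutes $\Phi^+\setminus\{\alpha\}$, and $\alpha$ is not a sum of two positive roots. Hence $\Sigma_w(S)\setminus\{\alpha\}=s\Sigma_{w'}(S')$ in both cases. Finally, $\alpha\in\Sigma_w(S)$ if and only if $(\gamma,\alpha)>0$ for some $\gamma\in S\setminus\{\alpha\}$, that is, exactly in Case 1. This proves 2).
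\end{proof}

\begin{Theorem}\label{mainA}
Suppose \ref{hyp}. Let $\cV$ be the union of the sets $\cV(J_w)$ for $w$ abelian. There is an injective map $\cV\to\Irr(U)$, $a\mapsto\chi_a$, with the following properties.
\begin{enumerate}
\item[1)] $\chi_a$ is the unique irreducible character of $U$ induced from a linear character of a pattern subgroup carrying $a$.
\item[2)] For every abelian $w$ we have
\[
M_w=\sum_{a\in\cV(J_w)}\chi_a,\qquad\text{and}\qquad\chi_a(1)=\prod_{\beta\in\Sigma_w(\supp a)}|X_\beta|\quad\text{for }a\in\cV(J_w).
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
By \ref{same} the character $\chi_a=\Ind^U\psi_a$ of \ref{construct} satisfies 1), and so depends only on $a$. Part 2) is \ref{construct}. For abelian $y,w$, the number $\langle M_y,M_w\rangle$ counts the pairs $(a,b)\in\cV(J_y)\times\cV(J_w)$ with $\chi_a=\chi_b$. The pairs with $a=b$ already attain the bound of \ref{cosets}. So there are no others, and the map is injective.
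\end{proof}

\begin{Cons}\label{consA}
Suppose \ref{hyp}.
\begin{enumerate}
\item[1)] There are $\prod_{\gamma\in S}(|X_\gamma|-1)$ verges with support $S$. So for abelian $w$ the number of constituents of $M_w$ of degree $q^c$ is a polynomial in $q-1$ with non-negative integer coefficients.
\item[2)] Let $P$ have abelian unipotent radical. For $w\in W^P$ the set $-w^{-1}J_w$ consists of roots of this radical, so $w$ is abelian. By (\ref{bruhat}),
\[
\Res_U\Ind_P^G1=\sum_{a\in\cV}k_{P,\supp a}\,\chi_a,\qquad k_{P,S}=|\{w\in W^P\mid S\subseteq J_w\}| .
\]
The multiplicities $k_{P,S}$ do not depend on $q$.
\end{enumerate}
\end{Cons}

\section{Multiplicity free components}

In this section we do not assume \ref{hyp}.

\begin{Theorem}\label{mainB}
Let $\Phi$ not be of type $G_2$. Then $M_w$ is multiplicity free if and only if the group $U_{J_w}$ is abelian.
\end{Theorem}
\begin{proof}
The restriction of $M_w$ to $U_{J_w}$ is the regular character, so the condition is sufficient.

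Conversely let $M_w$ be multiplicity free and let $w=s_1\cdots s_\ell$ be reduced. We use induction on $\ell$ and may assume $\ell\geqslant2$. Put $s=s_1$, with simple root $\alpha$, and $y=s_1\cdots s_{\ell-1}$. Then $\alpha\in J_y$ and $J_w=J_y\sqcup\{\beta\}$, where $\beta$ is a simple root of the positive system $y\Phi^+$. We regard each $\phi\in\Irr(X_\beta)$ as a linear character of ${}^yU$, trivial on the other root subgroups. With $K=H_y$ we have
\begin{equation}\label{ends}
M_w=D_sM_{sw},\qquad M_w=\sum_{\phi\in\Irr(X_\beta)}\Ind_K^U\phi .
\end{equation}
The summand for $\phi=1$ is $M_y$. So $M_{sw}$ and $M_y$ are multiplicity free, and by induction $U_{J_w\setminus\{\alpha\}}$ and $U_{J_w\setminus\{\beta\}}$ are abelian. It remains to prove $[X_\alpha,X_\beta]=1$.

Suppose that $x\in X_\alpha$ and $u\in X_\beta$ do not commute. Then $\alpha+\beta\in\Phi$, and hence $(\alpha,\beta)\leqslant0$, since $\Phi$ is not $G_2$. In the rank one group $\langle X_\alpha,X_{-\alpha}\rangle$ write $x=x'nx''$, where $x',x''\in X_{-\alpha}\setminus\{1\}$ and $n$ represents $s$. The group $X_{-\alpha}\leqslant{}^yU$ normalizes $K=Q_s\cap{}^yU$ and fixes every $\phi$. So if ${}^n\phi=\phi'$ on $K\cap{}^nK$, then ${}^x\phi=\phi'$ on $K\cap{}^xK$. In that case $\Ind_K^U\phi$ and $\Ind_K^U\phi'$ have a common constituent. We reach a contradiction to (\ref{ends}) by finding such a pair with $\phi\ne\phi'$. Note that $K\cap{}^nK=U_{R\cap sR}$, where $R=\Phi^+\setminus J_y$.

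If $(\alpha,\beta)<0$, then $s\beta=\beta+c\alpha$ with $c>0$, so $s\beta\in J_w\setminus\{\beta\}=J_y$. Thus neither $\beta$ nor $s\beta$ lies in $R\cap sR$. All ${}^n\phi$ and all $\phi'$ are trivial on $K\cap{}^nK$, and any pair will do.

If $(\alpha,\beta)=0$, then $n$ normalizes $X_\beta$. We may take $\phi'={}^n\phi$ for a suitable $\phi$, provided ${}^nu\neq u$. Suppose ${}^nu=u$. The roots $\alpha,\beta$ are short and $\beta\pm\alpha$ are long, and we compute in the abelian group $X_{\beta-\alpha}X_\beta X_{\beta+\alpha}$. Write ${}^{x''}u=uz$ with $z\in X_{\beta-\alpha}$. Then
\[
{}^xu={}^{x'}u\cdot{}^{x'}({}^nz),\qquad {}^xu\in uX_{\beta+\alpha},\qquad {}^{x'}u\in uX_{\beta-\alpha}.
\]
So ${}^{x'}({}^nz)$ has trivial $X_\beta$-factor. If $z\neq1$, apply \ref{comm} to ${}^nz\in X_{\beta+\alpha}$ and $\delta=-\alpha$. The resulting surjection $X_{-\alpha}\to X_\beta$ is a bijection fixing $1$, which contradicts $x'\ne1$. Hence $z=1$, and the display gives ${}^xu=u$, again a contradiction.
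\end{proof}

\begin{Remark}\label{limits}
1) Type $G_2$ has to be excluded from \ref{mainB}. Let $G=G_2(q)$, $p\neq3$, with short simple root $\alpha$ and long simple root $\beta$, and let $w=s_\alpha s_\beta s_\alpha$. Then $J_w=\{\alpha,2\alpha+\beta,3\alpha+\beta\}$ and $U_{J_w}$ is not abelian. The characters of $Q_{s_\alpha}/X_{3\alpha+2\beta}$ correspond to the polynomials in $t$ of degree at most $3$, on which $X_\alpha$ acts by translation. Those trivial on $H_w$ are the multiples of $t^2$. A nonzero such polynomial has only one multiple root, so none of its proper translates is a multiple of $t^2$. By Clifford theory $M_w$ is multiplicity free.

2) Hypothesis \ref{hyp} cannot be dropped from \ref{mainA}. For $Sp_4(q)$ with $q$ even, and the big cell of the Lagrangian Grassmannian, the double cosets are the orbits on $\F_q^3$ of the maps $(a,b,c)\mapsto(a,b+ta,c+t^2a)$. There are $2q^2-q$ of these, but only $q^2+q-1$ verges.

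3) In type ${}^2A_{2r}$ one simple reflection has a non-abelian root subgroup, and its component is the regular character of that subgroup. Suppose this reflection occurs in $w$. Then $U_{J_w}$ is not abelian. Nor is $M_w$ multiplicity free, since that property passes from $M_w$ to $M_{sw}$ and $M_y$ as above. For all other $w$ the component is inflated from the corresponding one for $GL_r(q^2)$. So \ref{mainA} and \ref{mainB} settle this type as well.
\end{Remark}

\section{$\lambda$-flags}

From now on $G=GL_n(q)$. As in \cite{DG}, $U=U_n(q)$ is lower unitriangular, so our positive roots are the positions $(i,j)$ with $i>j$. Compositions may have zero parts. A {\bf $\lambda$-flag} is a chain $0=F_0\subseteq F_1\subseteq\cdots$ in the column space $\F_q^n$ with $\dim F_i/F_{i-1}=\lambda_i$. These flags form a set $\cF(\lambda)$, and $M(\lambda)=\C\cF(\lambda)$.

A row standard $\lambda$-tableau $\s$ is given by the word $r_1\cdots r_n$, where $r_i$ is the row containing $i$. Let $F_k^\s$ be spanned by the standard basis vectors whose index $i$ satisfies $r_i\leqslant k$. The flags $F^\s$ represent the $U$-orbits on $\cF(\lambda)$. The stabilizer $H_\s$ of $F^\s$ is the pattern subgroup on the positions $(i,j)$ with $i>j$ and $r_i\leqslant r_j$, and $M_\s=\Ind_{H_\s}^U1$. The set $J(\s)=\{(i,j)\mid i>j,\ r_i>r_j\}$ is the inversion set of a permutation $w$, so $M_\s=M_w$.

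Two positions are orthogonal if and only if their four indices are distinct. Fix a nontrivial character $\theta$ of $(\F_q,+)$. A verge is then the same as a matrix whose support is a completely hook disconnected main condition set in the sense of \cite{DG}. Theorems \ref{mainA} and \ref{mainB} give:

\begin{Cor}
Let $\lambda$ be any composition of $n$. Then $M_\s$ is multiplicity free if and only if there are no $k<j<i$ with $r_k<r_j<r_i$. In that case $M_\s=\sum_{a\in\cV(J(\s))}\chi_a$.\hfill$\square$
\end{Cor}

For two parts the condition always holds. The irreducible modules of \cite{DG} are induced from linear characters of pattern subgroups carrying $a$, so they afford the $\chi_a$, by \ref{mainA} 1).

To study the remaining components we collect multiplicities in a generating function. For a character $\chi$ of $U_n(q)$ put
\[
f_\chi=\sum_\lambda\langle\chi,M(\lambda)\rangle\,x_1^{\lambda_1}x_2^{\lambda_2}\cdots,
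\]
the sum running over the compositions of $n$. This is a symmetric function, since reordering the parts of $\lambda$ does not change the character $M(\lambda)$. By Young's rule $M(\mu)=\sum_\lambda K_{\lambda\mu}S(\lambda)$, see \cite{James}, the coefficient of the Schur function $s_\lambda$ in $f_\chi$ is $\langle\chi,S(\lambda)\rangle$. We write $e_k$ and $m_\tau$ for the elementary and monomial symmetric functions. If $\chi'$ is a character of $U_{n'}(q)$, we inflate $\chi\times\chi'$ along the projection $U_{n+n'}(q)\to U_n(q)\times U_{n'}(q)$ onto the diagonal blocks.

\begin{Lemma}\label{product}
We have $f_{\chi\times\chi'}=f_\chi f_{\chi'}$. Every product of elementary symmetric functions is $f_\phi$ for a linear character $\phi$. The trivial character of $U_n(q)$ gives $e_1^n$.
\end{Lemma}
\begin{proof}
The number $\langle\chi,M_\s\rangle$ is the dimension of the space of $H_\s$-fixed vectors. If the word of $\s$ is the concatenation of the words of $\s'$ and $\s''$, the projection maps $H_\s$ onto $H_{\s'}\times H_{\s''}$. This gives the product formula. A linear character which is nontrivial on every $X_{i+1,i}$ is trivial on $H_\s$ exactly when $r_1<\cdots<r_n$, so it gives $e_n$.
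\end{proof}

\section{Three part compositions}

Let $\mathfrak n$ be an $\F_q$-algebra of strictly lower triangular $k\times k$-matrices, and $\Gamma=1+\mathfrak n$ the corresponding algebra group. Put
\[
m=k(k+1),\qquad N=3m+2 .
\]
Let $L$ be the $m$-dimensional space of $k\times(k+1)$-matrices over $\F_q$. We embed $GL_k(q)$ into $GL(L)$ by left multiplication.

\begin{Lemma}\label{three}
There are Sylow $p$-subgroups $T_1,T_2,T_3$ of $GL(L)$ with $T_1\cap T_2\cap T_3=\Gamma$.
\end{Lemma}
\begin{proof}
Write $L=L_0\oplus\cdots\oplus L_k$ according to columns. Let $\Delta$ be the space of matrices with all columns equal, and let $\mathcal A=\{(0\,|\,a)\mid a\in\F_q1+\mathfrak n\}$. The $p$-group $\Gamma$ stabilizes the three chains
\[
L_0\subset L_0+L_1\subset\cdots,\qquad L_k\subset L_k+L_{k-1}\subset\cdots,\qquad \Delta\subset\Delta+\mathcal A .
\]
Let $T_i$ be a Sylow $p$-subgroup of the stabilizer of the $i$-th chain with $\Gamma\leqslant T_i$. It is a Sylow subgroup of $GL(L)$. An element of $T_1\cap T_2\cap T_3$ stabilizes every $L_j$ and $\Delta$, so it is left multiplication by some $g\in GL_k(q)$. It stabilizes $(\Delta+\mathcal A)\cap(L_1+\cdots+L_k)=\mathcal A$, so $g\in\F_q1+\mathfrak n$. As $g$ is unipotent, $g\in\Gamma$.
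\end{proof}

Let $V=V_1\oplus V_2\oplus V_3$ be a sum of three copies of $L$, with $GL_k(q)$ acting diagonally. Let $\mathfrak q$ be the algebra of strictly lower block triangular endomorphisms of $V$, and $Q=1+\mathfrak q$. Define a linear character of $Q$ by
\[
\psi(1+x)=\theta(\tr x_{21}+\tr x_{32}).
\]
The group $U'=Q\rtimes(T_1\times T_2\times T_3)$ is a Sylow $p$-subgroup of $GL(V)$. We identify it with $U_{3m}(q)$ by choosing a basis of $V$. An element $(g_1,g_2,g_3)$ fixes $\psi$ if and only if $g_1=g_2=g_3$. By \ref{three} the inertia group of $\psi$ in $U'$ is therefore $Q\rtimes\Gamma$. Extend $\psi$ trivially over $\Gamma$. By Clifford theory \cite[6.11, 6.17]{Isaacs} the characters
\[
\xi_\rho=\Ind_{Q\Gamma}^{U'}(\psi\rho),\qquad\rho\in\Irr(\Gamma),
\]
are irreducible and pairwise distinct.

For a finite $GL(V)$-set $Z$, let $\Theta_Z$ be the character of $GL_k(q)$ on the $\psi$-eigenspace of $Q$ in $\C Z$. It does not depend on $\Gamma$, and Frobenius reciprocity gives
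\begin{equation}\label{frob}
\langle\xi_\rho,\C Z\rangle_{U'}=\langle\rho,\Theta_Z\rangle_\Gamma .
\end{equation}
Call $z\in Z$ {\bf admissible} if $\psi$ is trivial on the stabilizer of $z$ in $Q$. The eigenspace has a basis consisting of one vector $\sum_{u\in Q}\overline{\psi(u)}\,uz$ for each $Q$-orbit of admissible points.

Next we add a first and a last coordinate to $V$. Let $\omega$ be the $U_N(q)$-module with basis $\{[v]\mid v\in V\}$ and action
\[
\begin{pmatrix}1&0&0\\c&u'&0\\z&b&1\end{pmatrix}[v]=\theta(z+bv)\,[c+u'v]\qquad(u'\in U',\ c\in V,\ b\in V^*,\ z\in\F_q).
\]
It is irreducible on the normal subgroup $u'=1$, since the elements $b$ separate the basis vectors and the elements $c$ permute them transitively. By Gallagher's theorem \cite[6.17]{Isaacs} the characters
\[
\zeta_\rho=\omega\,\xi_\rho,\qquad\rho\in\Irr(\Gamma),
\]
of $U_N(q)$ are irreducible and pairwise distinct.

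\begin{Lemma}\label{heis}
Let $\mu$ be a composition of $N$. For $i<j$ with $\mu_i,\mu_j>0$, obtain $\mu^{ij}$ by lowering these two parts by one, and let
\[
Z_{ij}=\{(F,v)\mid F\in\cF(\mu^{ij}),\ v\in F_{j-1}/F_i\}.
\]
Then $\langle\zeta_\rho,M(\mu)\rangle=\sum_{i<j}\langle\rho,\Theta_{Z_{ij}}\rangle_\Gamma$.
\end{Lemma}
\begin{proof}
Let the word of $\s$ begin with $i$ and end with $j$. Let $\s'$ be given by the remaining letters, and put $F=F^{\s'}$. If $j\leqslant i$, then $H_\s$ contains $X_{N1}$ and fixes no nonzero vector of $\zeta_\rho$. If $i<j$, then $H_\s$ is given by the conditions
\[
u'\in H_{\s'},\qquad c\in F_i,\qquad bF_{j-1}=0,\qquad z=0 .
\]
The vectors of $\omega$ fixed by these $b$ and $c$ have as a basis the sums of the $[v]$ over the cosets of $F_i$ in $F_{j-1}$. Hence
\[
\langle\zeta_\rho,M_\s\rangle=\bigl\langle\xi_\rho,\Ind_{H_{\s'}}^{U'}\C[F_{j-1}/F_i]\bigr\rangle .
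\]
For fixed $i,j$ these induced modules add up to $\C Z_{ij}$. Now use (\ref{frob}).
\end{proof}

\begin{Theorem}\label{algebra}
The map $\rho\mapsto\zeta_\rho$ embeds $\Irr(\Gamma)$ into the set of irreducible constituents of $\Res_UM(m+1,m,m+1)$. The multiplicity of $\zeta_\rho$ is
\[
c_\rho=\frac1{|\Gamma|}\sum_{g\in\Gamma}\overline{\rho(g)}\,|\ker(g-1)|^{k+1}\ \geqslant\ \rho(1),
\]
where kernels are taken in $\F_q^k$. In three variables we have $f_{\zeta_\rho}=c_\rho\,e_3^me_2$.
\end{Theorem}
\begin{proof}
Let $\mu$ have three parts and let $(F,v)\in Z_{ij}$ be admissible. Let $\mathfrak a$ be the space of endomorphisms $x$ of $V$ with $xF_2\subseteq F_1$. Every element of $1+(\mathfrak q\cap\mathfrak a)$ fixes $(F,v)$. So the linear form $\tr x_{21}+\tr x_{32}$ vanishes on $\mathfrak q\cap\mathfrak a$, and it extends from $\mathfrak q$ to a linear form $x\mapsto\tr(yx)$ which vanishes on $\mathfrak a$. These two properties of $y$ say that
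\[
y=\begin{pmatrix}*&1&0\\ *&*&1\\ *&*&*\end{pmatrix},\qquad yF_1=0,\qquad yV\subseteq F_2 .
\]
The block form shows that $y$ induces an isomorphism $V_2\oplus V_3\to V/V_3$. Consequently
\begin{equation}\label{opposite}
F_1\cap(V_2\oplus V_3)=0,\qquad F_2+V_3=V .
\end{equation}
In particular $\dim F_1\leqslant m$ and $\dim V/F_2\leqslant m$. By \ref{heis}, $\langle\zeta_\rho,M(\mu)\rangle\ne0$ thus forces $\mu_1\leqslant m+1$. By symmetry all parts are then at most $m+1$, so $\mu$ is a rearrangement of $(m+1,m,m+1)$. Hence $f_{\zeta_\rho}$ is a multiple of $e_3^me_2$ in three variables.

Let $\mu=(m+1,m,m+1)$. The two dimension bounds leave only $(i,j)=(1,3)$, and $F$ has type $(m,m,m)$. The group $Q$ acts simply transitively on the flags of this type which satisfy (\ref{opposite}). So the admissible orbits are represented by the pairs $(V_1\subset V_1\oplus V_2,\ v)$ with $v\in V_2$, and $\Theta_{Z_{13}}$ is the permutation character of $GL_k(q)$ on $L$. This gives the formula for $c_\rho$. The inequality holds because $(0\,|\,1)\in L$ has trivial stabilizer.
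\end{proof}

Taking $\Gamma=U_k(q)$, we see that the three part problem already contains the classification of the irreducible characters of all unitriangular groups.

\section{Multiplicities as point counts}

Let $X$ be an affine scheme of finite type over $\Z$. Choose equations $\varphi_1,\ldots,\varphi_e\in\Z[Y_1,\ldots,Y_d]$ for $X$ of degree at most $D$, where $d,e,D\geqslant1$. Write $\varphi_j=\sum_\pi\varphi_{j,\pi}\pi$, with $\pi$ running through the monomials of degree at most $D$. Let $r$ be the number of these monomials, and $r'$ the number of those of degree less than $D$. For $t=(t_0,\ldots,t_d)\in\F_q^{d+1}$ consider the linear system
\[
t_0\,y_{Y_i\pi}-t_i\,y_\pi=0\quad(1\leqslant i\leqslant d,\ \deg\pi<D),\qquad t_0\sum_\pi\varphi_{j,\pi}\,y_\pi=0\quad(1\leqslant j\leqslant e)
\]
in $r$ unknowns $y_\pi$. Its matrix $C(t)$ depends linearly and injectively on $t$. Let $k$ be the number of unknowns plus the number of equations, so that $k\geqslant2r>d$. We apply section 7 to the group
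\[
\Gamma_X=\left\{\begin{pmatrix}1&0\\C(t)&1\end{pmatrix}\ \middle|\ t\in\F_q^{d+1}\right\}\leqslant U_k(q).
\]
We write $\xi_X$ and $\zeta_X$ for the characters attached to its trivial character.

The numbers $k,m,N$ depend only on $d,e,D$. With the same $d,e,D$ we define $\Gamma_\emptyset,\xi_\emptyset,\zeta_\emptyset$ by taking all $\varphi_j=1$, and $\Gamma_\A,\xi_\A,\zeta_\A$ by taking all $\varphi_j=0$. They belong to the empty scheme and to affine $d$-space. For $j\leqslant r$ let $g_j\in GL_k(q)$ be such that $g_j-1$ has square zero and rank $j$. This determines its conjugacy class.

\begin{Lemma}\label{count}
For every class function $\Theta$ on $GL_k(q)$,
\[
\sum_{g\in\Gamma_X}\Theta(g)=\Theta(1)+(q^d-1)\Theta(g_{r'})+(q-1)q^d\,\Theta(g_r)+(q-1)\bigl(\Theta(g_{r-1})-\Theta(g_r)\bigr)|X(\F_q)| .
\]
\end{Lemma}
\begin{proof}
If $t_0=0$ and $t\neq0$, the system says that $y_\pi=0$ for $\deg\pi<D$, so $C(t)$ has rank $r'$. Let $t_0\ne0$ and put $\bar t=(t_1/t_0,\ldots,t_d/t_0)$. The system says that $y_\pi=\pi(\bar t)y_1$ for all $\pi$, and $\varphi_j(\bar t)y_1=0$ for all $j$. So the rank is $r-1$ if $\bar t\in X(\F_q)$, and $r$ otherwise.
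\end{proof}

Together with \ref{algebra} this suffices for three parts. The next two lemmas show that $X$ remains visible in $M(\lambda)$ for other shapes.

\begin{Lemma}\label{gap}
Let $\lambda$ be a partition of $n$ with $\lambda_j-\lambda_{j+1}>N$ for some $j\geqslant3$. For every $q$ there is a linear character $\phi$ of $U_{n-N}(q)$ such that $\zeta_\A\times\phi$ and $\zeta_\emptyset\times\phi$ have different multiplicities in $M(\lambda)$.
\end{Lemma}
\begin{proof}
Let $f=f_{\zeta_\A}-f_{\zeta_\emptyset}$. By \ref{algebra} and \ref{count} it is nonzero in three variables, and hence in $j$ variables. Products of elementary symmetric functions span the symmetric functions. So by \ref{product} it suffices to find a partition $\tau$ such that $x^\lambda$ occurs in $fm_\tau$.

Among the monomials $x^\sigma$ of $f(x_1,\ldots,x_j)$ choose one for which $\|\sigma\|^2=\sum\sigma_i^2$ is maximal. By symmetry we may take $\sigma_1\leqslant\cdots\leqslant\sigma_j$. Then $\tau=\lambda-\sigma$ is a partition, and $\tau_j>\lambda_{j+1}$. The coefficient of $x^\lambda$ in $fm_\tau$ is the sum of the coefficients of $x^{\lambda-\tau'}$ in $f$, taken over the rearrangements $\tau'$ of $\tau$ with $\tau'_i\leqslant\lambda_i$ for all $i$.

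In such a $\tau'$ the $j$ largest entries occupy the first $j$ places. The other entries have the same sum as the corresponding entries of $\lambda$, and so equal them. Thus $\lambda-\tau'$ is supported on the first $j$ places. The rearrangement inequality gives $\|\lambda-\tau'\|\geqslant\|\sigma\|$. Equality holds only if $\tau'$ comes from $\tau$ by permuting places in which $\lambda$ has equal entries, and then $\lambda-\tau'$ is a rearrangement of $\sigma$. By the choice of $\sigma$, our sum is a positive multiple of the coefficient of $x^\sigma$ in $f$.
\end{proof}

\begin{Lemma}\label{rows}
Let $\lambda$ be a partition with at least $3m$ nonzero parts. For all sufficiently large $q$ the characters $\xi_\A\times1$ and $\xi_\emptyset\times1$ have different multiplicities in $M(\lambda)$.
\end{Lemma}
\begin{proof}
By \ref{product} and (\ref{frob}), the multiplicity of $\xi_X\times1$ is the average over $\Gamma_X$ of
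\[
\Theta=\sum_\mu\kappa_\mu\Theta_{\cF(\mu)} .
\]
Here $\mu$ runs through the compositions of $3m$ with $\mu_i\leqslant\lambda_i$, and the $\kappa_\mu$ are positive multinomial coefficients. By \ref{count} we must show that $\Theta(g_{r-1})\ne\Theta(g_r)$.

Call a flag in $V$ split if each of its members is the sum of its intersections with $V_1,V_2,V_3$. By the Bruhat decomposition every orbit of $Q\rtimes GL(L)^3$ contains a split flag. Since $GL(L)^3$ preserves split flags, so does every $Q$-orbit. This flag is unique, because $Q$ does not change the flags induced on the factors of $V_3\subset V_2\oplus V_3\subset V$. Hence $\Theta_{\cF(\mu)}(g)$ is the number of admissible split $\mu$-flags fixed by $g$.

For unipotent $g$ let $b(g)$ be the number of complete flags in $L$ fixed by $g$. A split flag is a triple of flags in $L$, and every flag fixed by $g$ refines to a complete flag fixed by $g$. So $\Theta(g)\leqslant\kappa\,b(g)^3$, with $\kappa$ independent of $q$. On the other hand, $\mu=(1^{3m})$ occurs in the sum. The complete flags through $V_1$ and $V_1\oplus V_2$ are split and have trivial stabilizer in $Q$. Hence $\Theta(g)\geqslant b(g)^3$.

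The rank of $g_j-1$ on $L$ is $h=(k+1)j\leqslant m/2$. The number $b(g_j)$ is the value at $q$ of a Green polynomial, which has degree $\binom{m-h}2+\binom h2$, see \cite[III.7]{Mac}. This degree strictly decreases in $h$ for $0\leqslant h\leqslant m/2$. So $\Theta(g_{r-1})>\Theta(g_r)$ for large $q$.
\end{proof}

\begin{Theorem}\label{mainC}
Let $X$ be an affine scheme of finite type over $\Z$, with $d,m,N$ as above.
\begin{enumerate}
\item[1)] Let $\lambda$ be a partition of $n$ with three parts, all greater than $m$. There are $A,B\in\Z[t]$, $B\neq0$, such that for every prime power $q$ the irreducible character $\zeta_X\times1$ of $U_n(q)$ occurs in $M(\lambda)$ with multiplicity
\[
A(q)+B(q)\,|X(\F_q)| .
\]
The same holds, with other $A$ and $B$, for the unipotent Specht module $S(\lambda)$.
\item[2)] Let $\lambda$ be any partition of $n$ with at least $9m^2N$ nodes below its second row. For every sufficiently large $q$ there are three irreducible characters of $U_n(q)$ whose multiplicities $\nu_X,\nu_\A,\nu_\emptyset$ in $M(\lambda)$ satisfy $\nu_\A\ne\nu_\emptyset$ and
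\[
|X(\F_q)|=q^d\,\frac{\nu_X-\nu_\emptyset}{\nu_\A-\nu_\emptyset}.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
1) By \ref{algebra} and \ref{product}, in three variables $f_{\zeta_X\times1}=c_1\,e_3^me_2e_1^{n-N}$, where $c_1$ is the average of $\Theta(g)=|\ker(g-1)|^{k+1}$ over $\Gamma_X$. We have $\Theta(g_j)=q^{(k+1)(k-j)}$, and for $j\leqslant r$ this exponent is at least $d+1$. Since $|\Gamma_X|=q^{d+1}$, Lemma \ref{count} shows that $c_1$ has the required form. In three variables $e_3^me_2=s_{(m+1,m+1,m)}$. By Pieri's rule the coefficients of $x^\lambda$ and of $s_\lambda$ in $e_3^me_2e_1^{n-N}$ are positive integers, and they do not depend on $q$.

2) Suppose that $\lambda$ has fewer than $3m$ rows and that $\lambda_j-\lambda_{j+1}\leqslant N$ for all $j\geqslant3$. Then $\lambda_3<3mN$, and there are fewer than $9m^2N$ nodes below the second row. So one of \ref{gap} and \ref{rows} applies. For $Y=X,\A,\emptyset$ take the characters $\zeta_Y\times\phi$ in the first case and $\xi_Y\times1$ in the second. Then $\nu_\A\neq\nu_\emptyset$. By \ref{product}, \ref{heis} and (\ref{frob}), $\nu_Y$ is the average over $\Gamma_Y$ of a class function of $GL_k(q)$ which does not depend on $Y$. By \ref{count} it is an affine function of $|Y(\F_q)|$, and the formula follows.
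\end{proof}

\begin{Cons}
Call a partition $\lambda$ {\bf generic} if there is a finite subset of $\Q[t]$ such that, for all $q$ of sufficiently large characteristic, every multiplicity in $\Res_UM(\lambda)$ is the value at $q$ of one of its members. By \cite{DG}, or by \ref{consA}, partitions with two parts are generic. In contrast:
\begin{enumerate}
\item[1)] No partition with three parts, all greater than $552$, is generic.
\item[2)] No partition with at least $5\cdot10^9$ nodes below its second row is generic.
\end{enumerate}
\end{Cons}
\begin{proof}
Let $X$ be the curve $Y_2^2=Y_1^3-Y_1$. Here $d=2$, $e=1$ and $D=3$, so there are $10$ unknowns and $13$ equations. Thus $k=23$, $m=552$, $N=1658$ and $9m^2N<5\cdot10^9$. For primes $p\equiv3\pmod4$ the Frobenius trace of this elliptic curve over $\F_p$ is zero, so $|X(\F_{p^2})|=p^2+2p$. If $\lambda$ were generic, \ref{mainC} would give a rational function $R\in\Q(t)$ with $R(p^2)=p^2+2p$ for infinitely many $p$. Then $(R(t)-t)^2=4t$, which is impossible.
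\end{proof}

\begin{Remark}
These constants have not been optimized, and we have not determined the exact set of generic partitions. Theorem \ref{mainC} concerns individual multiplicities. It does not decide the conjecture in \cite{Guo} on the total number of constituents of $S(\lambda)$ of a given degree.
\end{Remark}

\end{document}
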